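# Mobility transitions and super-Arrhenius diffusion in the facilitated random walk model of glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the facilitated random walk (FRW), each hop is unblocked with probability $q$, and particle motions resample the constraints reversibly. Simulations suggest that transport is carried by groups of $m^*$ particles, with $m^*$ growing as $q$ falls. We prove this picture in one dimension and make it quantitative. A group of $m$ particles has a sharp mobility threshold $q_m$, given by the first singular point of an explicit finite-range operator. We find $q_2=1/\sqrt3$, $1/m\le q_m<1/(m-1)$ for all $m\ge2$, and $1/q_m=m-1+O(m^{-2})$. Between thresholds, the self-diffusion coefficient $D$ is of order $\rho^{m^*-1}$ at low density $\rho$. At fixed density, $D$ is positive for every $q>0$, and $\ln D=-q^{-1}\ln q^{-1}+O(q^{-1})$ as $q\to0$. The slowdown is thus super-Arrhenius in $1/q$.

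## I. INTRODUCTION

Dynamical facilitation attributes the slowness of glass to the need for motion to be triggered by nearby motion. Kinetically constrained models (KCM) build this into their rules [1,2]. In the distinguishable particle lattice model (DPLM), it appears without being imposed [3].

Lam *et al.* [4] introduced the facilitated random walk (FRW) as a minimal model of such emergent facilitation. Their simulations show mobile groups of 2, 3 and 4 particles at unblocking probabilities $q=0.7$, $0.5$ and $0.35$, and a diffusion coefficient $D$ that looks nearly Arrhenius in $1/q$. They argued heuristically for a sequence of mobility transitions. They also announced an exact two-particle threshold and a power law in the density, without stating either. We know of no published derivation of these, and claim no priority for the two-particle value.

The closest theory is the random configuration-tree theory of the DPLM [5,6]. It replaces the configuration space of $m$ nearby defects by a Bethe lattice with independent edges. This gives thresholds proportional to $1/m$ and a Poisson-weighted formula for $D$, and so anticipates the form of our results. It is an approximation, since distant hops commute and group members can separate.

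Rigorous scaling laws for tracer diffusion are known for several KCM with deterministic constraints [7–9]. They rely on prescribed sequences of moves that are guaranteed to be allowed. In the FRW, any prescribed sequence that keeps advancing is eventually blocked.

In this paper, we prove the following three results for $0<q<1$.

**Mobility transitions:** There are thresholds $1=q_1>q_2>q_3>\cdots$ such that an isolated group of $m$ particles is trapped for $q<q_m$ and mobile for $q>q_m$. They satisfy

$$q_2=\frac1{\sqrt3},\qquad q_3>0.35,\qquad \frac1m\le q_m<\frac1{m-1}\quad(m\ge2),\tag{1}$$

and, for all sufficiently large $m$,

$$m-1<\frac1{q_m}\le m-1+\frac{15}{m^2}.\tag{2}$$

Hence $m^*=\min\{m:q>q_m\}$ obeys $1/q<m^*<1/q+2$. Equation (1) gives exactly $m^*=2,3,4$ at $q=0.7,0.5,0.35$, as observed in Ref. [4].

**Density power law:** $D$ is positive for every $q$ and every density $\rho>0$. If $q$ is not a threshold, there are positive constants $c(q)$ and $C(q)$ with

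$$c(q)\,\rho^{m^*-1}\le D\le C(q)\,\rho^{m^*-1}\qquad(0<\rho\le1).\tag{3}$$

**Super-Arrhenius law:** For every fixed $\rho>0$,

$$\ln D=-\frac1q\ln\frac1q+O\!\left(\frac1q\right)\qquad(q\to0).\tag{4}$$

Section II defines the model. In Sec. III we define $q_m$ by counting histories and derive Eqs. (1) and (2), with details in the appendices. Section IV shows that $q_m$ is the mobility threshold. Section V proves Eqs. (3) and (4), and Sec. VI contains further discussions.

## II. MODEL

Labeled particles hop between neighboring sites of a one-dimensional lattice, without exclusion. An unblocked hop has rate 1 and a blocked hop has rate 0. We put isolated groups on the infinite line, and systems of finite density on a ring.

**Histories:** A hop of particle $k$ across bond $b$ is written as a letter $s=(k,b)$. Two hops are *independent* if they share neither the particle nor the bond. A word is *legal* from given positions if each hopping particle is at an end of the bond it is about to cross.

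Two legal words give the same *history* if they are related by swapping adjacent independent hops and by inserting or deleting pairs $ss$. Histories are thus elements of a right-angled Coxeter group. We use two standard facts about these groups [10].

(F1) Swaps and deletions turn any word into a shortest, or *reduced*, word for the same element. Two reduced words for one element differ only by swaps.

These moves preserve legality. Let $|g|$ be the reduced length of $g$. A *first* (*last*) hop of $g$ is one that begins (ends) some reduced word for it. Distinct first hops are independent. A product of two reduced words is reduced unless a last hop of the former is a first hop of the latter.

The *wall* of a hop $s$ made after history $g$ is the element $gsg^{-1}$. The *causal past* of a hop in a reduced word is the subword consisting of that hop and all earlier hops linked to it by a time-ordered chain of dependent pairs.

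(F2) Two hops in reduced words have the same wall if and only if their causal pasts are the same element.

Indeed, distinct letters are not conjugate, and the centralizer of $s$ is generated by $s$ and the letters independent of it. A wall therefore amounts to a letter $s$ and a coset of this subgroup. The causal past is the unique shortest element of that coset, followed by $s$.

**Random constraints:** Each wall is independently unblocked with probability $q$, and a hop is unblocked when its wall is.

This is the FRW as specified in Appendix A of Ref. [4], with ideal random numbers and no accidental coincidences of internal states. There, the rate of $(k,b)$ is a function of a particle state $\Psi_k$ and a bond state $\Phi_b$, and the hop updates both reversibly. Here $\Psi_k$ is the coset of the history modulo hops not involving $k$, and $\Phi_b$ is its coset modulo hops not involving $b$. The pair, identified with its value after the hop, is equivalent to the wall.

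The particle state is essential. If rates depended only on the bond state and the particle label, a bond blocked for all $m$ particles would stay blocked forever, and no finite group could be mobile.

A history is *accessible* if it can be carried out by unblocked hops. Swaps preserve the walls crossed by a word, and deletions only remove walls. So $g$ is accessible exactly when the walls of a reduced word for it are all unblocked. These walls are distinct by (F2), which gives

$$\Pr(g\text{ is accessible})=q^{|g|}.\tag{5}$$

A group is *trapped* if it almost surely has finitely many accessible histories. It is *mobile* if, with positive probability, accessible histories carry all its particles arbitrarily far.

## III. COUNTING HISTORIES

Let $c_n$ be the maximum, over starting positions $x\in\mathbb Z^m$, of the number of histories of length $n$. Since $c_{n+n'}\le c_nc_{n'}$, we may define

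$$\frac1{q_m}=\lim_{n\to\infty}c_n^{1/n}.\tag{6}$$

Clearly $q_1=1$. For $q<q_m$, the mean number of accessible histories is finite by Eq. (5), so the group is trapped.

**Single-bond histories:** Let $m\ge3$ and start all particles at site 0. Any word on the bond $(0,1)$ without equal adjacent labels is legal and reduced. Of the $(m-1)^{n-1}$ such words of length $n$ beginning with label 1, a fraction at least $1/(m2^m)$ share the same last label and the same parities of all label counts.

Take two words $a,a'$ from this class. Take an ordering $\pi$ of all $m$ labels that neither begins nor ends with their last label; there are at least $(m-1)!$ choices. The word $a\pi a'^{-1}$ is reduced and moves every particle to site 1. It begins and ends with a rightward hop of particle 1.

For each $\ell=2n+m$, this gives a family $\mathcal B$ of histories of length $\ell$ with

$$|\mathcal B|\ge\frac{(m-1)^\ell}{\Gamma},\qquad \Gamma=m^5(4e)^m.\tag{7}$$

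Summed over all these lengths, $\sum_Bz^{|B|}$ exceeds 1 for some $z<1/(m-1)$. Concatenations on successive bonds are distinct reduced histories, so $\sum_gz^{|g|}$ diverges at this $z$. Hence $q_m<1/(m-1)$.

**A local equation:** Write $x^g$ for the positions after history $g$, and put $\sigma_sf(x)=f(x^s)$. For $0<z<1$, define

$$Gf(x)=\sum_gz^{|g|}f(x^g),\qquad Mf(x)=\sum_\mu\prod_{s\in\mu}\frac{z^2-z\sigma_s}{1-z^2}\,f(x).\tag{8}$$

Here $\mu$ runs over all sets of pairwise independent hops legal at $x$, including the empty set. Both operators are symmetric, and $M$ has finite range. For $z<q_m$, the row sums of $G$ are bounded and

$$MG=GM=1.\tag{9}$$

To see this, note that multiplying $g$ on the left by hops $s\in\mu$ changes its length by $-1$ for each first hop of $g$, and by $+1$ for each other hop. Acting on $z^{|g|}$, the factor for $s$ in Eq. (8) therefore gives $-1$ if $s$ is a first hop, and 0 otherwise. The sum over $\mu$ vanishes unless $g$ is empty. This proves $MG=1$, and transposition gives $GM=1$. Such inversions go back to Cartier and Foata [11]; the version for cube complexes is due to Okun and Scott [12].

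*If $q_m<1$, then $q_m$ is the smallest $z>0$ at which $M$ is not invertible on $\ell^2(\mathbb Z^m)$.*

Invertibility below $q_m$ follows from Eq. (9). Suppose $M$ were invertible at $q_m$. It would then have a uniformly bounded inverse on a complex disk around $q_m$. By the Combes–Thomas estimate [13], the inverse of a bounded finite-range operator has exponentially decaying entries, with constants controlled by the range and the two norms. The row sums of $M^{-1}$ would thus be analytic and bounded on the disk, uniformly in $x$.

These sums continue the series $\sum_gz^{|g|}$, whose coefficients are nonnegative. By Pringsheim's theorem, the series would converge at some $z>q_m$ with a bound uniform in $x$. This contradicts Eq. (6).

**Test functions:** Let $q_m<1$ and $z_0<1$. Suppose that for each $z\le z_0$ there is a bounded $\psi>0$ with

$$M\psi\ge c\,\psi,\tag{10}$$

where $c>0$ does not depend on $z$. Then $q_m>z_0$. Otherwise, Eq. (9) would give $G\psi\le\psi/c$ for all $z<q_m$. The Schur test would give $\|G\|\le1/c$, making $M$ invertible at $q_m$.

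For small $m$ we take $\psi=G_0f$, where $G_0(x,y)=z^{|x-y|}$ and $|x-y|=\sum_k|x_k-y_k|$. Let $\nu_b$ count the particles whose direct path from $x_k$ to $y_k$ starts across $b$. The computation that proved Eq. (9) gives

$$MG_0(x,y)=z^{|x-y|}\prod_b(1-\nu_b).\tag{11}$$

Put $K(x,y)=(\nu-1)z^{|x-y|}$ if exactly $\nu\ge2$ particles move and all of them start across the same bond. Put $K(x,y)=0$ otherwise. For $m\le4$, Eq. (11) gives $MG_0\ge1-K$ entry by entry, with equality for $m=2$. Since $K$ increases with $z$, Eq. (10) follows if some bounded $f>0$ satisfies

$$\inf_x\,(f-Kf)(x)>0\quad\text{at }z=z_0.\tag{12}$$

**Two particles:** Let $Z(x)$ be 1 if all particles share a site, and 0 otherwise. For $m=2$,

$$KZ=\frac{2z^2}{1-z^2}\,Z.$$

At $z=1/\sqrt3$, the operator $M$ thus annihilates the nonzero bounded function $G_0Z$. Equation (9) forces $q_2\le1/\sqrt3$.

For $z<1/\sqrt3$, take $f=1$, $\epsilon$ and $\epsilon^2$ at separations 0, 1 and larger, respectively. The corresponding values of $Kf$ are $2z^2/(1-z^2)+O(\epsilon)$, $z^2\epsilon+O(\epsilon^2)$ and 0. Equation (12) holds for small $\epsilon$, so $q_2=1/\sqrt3$.

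Appendix A proves $q_3>0.35$ and $q_4>1/4$ in the same way. Appendix B proves $q_m\ge1/m$ for all $m\ge5$, and the upper bound in Eq. (2). This establishes Eqs. (1) and (2). In particular, $q_m<1/(m-1)\le q_{m-1}$.

## IV. FACILITATION MECHANISM AND MOBILITY TRANSITIONS

A divergent mean number of accessible histories need not imply mobility, because histories share walls. We now show that for $q>q_m$ the histories contain an exact supercritical branching process.

**Blocks:** A *block* is a history that takes all $m$ particles from a common site to a common site, and all of whose reduced words begin and end with a rightward hop of particle 1. The histories in Eq. (7) are blocks.

When translated blocks are concatenated, no swap or deletion is possible at a junction. By (F1), the concatenation is reduced, and each of its reduced words lists the blocks in order. Moreover, the causal past of any hop contains all earlier blocks.

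*For $q>q_m$, there is a finite family $\mathcal B$ of blocks with a common length $\ell$, a common displacement $\Delta>0$, and*

$$R\equiv|\mathcal B|\,q^\ell>1.\tag{13}$$

To prove this, choose $\gamma$ with $1/q_{m-1}<\gamma<1/q_m$. If two consecutive particles are more than $j$ sites apart on each side of some bond, a history of length $j$ splits into histories of two smaller groups. For a sufficiently large fixed $j$, there are then at most $\gamma^j$ such histories. Call positions without such a gap *compact*. Up to translation, there are finitely many compact positions.

Let $\tilde c_n$ be the largest number of histories of length $n$ from one compact position to compact positions. Cut a reduced word of length $nj$ into $n$ equal pieces, and mark the first and last cuts at which the positions are compact. All pieces outside the marked interval, except possibly one, start from noncompact positions. Therefore

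$$c_{nj}\le\gamma^{nj}+(2m)^j(n+1)\sum_{i=0}^n\gamma^{(n-i)j}\,\tilde c_{ij},$$

and so $\limsup\tilde c_n^{1/n}=1/q_m$.

Boundedly many extra hops at each end gather the particles on one site, and only $O(n)$ displacements are possible. Hence, for arbitrarily large $n$, there are $q_m^{-n+o(n)}$ histories of length $n$ that take all particles from site 0 to one site $d=d(n)$.

We turn these histories into blocks using *sweeps*, in which all particles hop once to the right across one bond, in some order. A history has at most one first hop and one last hop on any bond. We can therefore attach a sweep in front, and then one behind, choosing their orders so that nothing cancels. Next attach a further sweep in front, starting with particle 1, and a further sweep behind, ending with particle 1. A reduced word that begins (ends) with a sweep has a unique first (last) hop, so again nothing cancels.

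The result is a block of length $n+4m$ and displacement $4+d$. Each block arises from at most $(m!)^2$ histories. The reversed histories similarly give blocks of displacement $4-d$. Concatenating one block of each kind yields $q_m^{-2n+o(n)}$ blocks with $\ell=2n+8m$ and $\Delta=8$. Equation (13) follows for large $n$.

**Branching process:** Start all particles on one site. Regard each accessible concatenation $B_1\cdots B_j$ of blocks from $\mathcal B$ as an individual, whose children are its accessible extensions by one block.

The causal past of a hop in the added block begins with $B_1\cdots B_j$ and has length in $(j\ell,(j+1)\ell]$. By (F2), the wall of that hop determines the parent. Different parents thus use disjoint sets of walls. Siblings may share walls, but the pattern of sharing is the same for every parent.

The generation sizes $Y_j$ therefore form a Galton–Watson process with bounded offspring and mean $R>1$. It survives with positive probability, and $Y_j/R^j$ converges almost surely and in mean square to a limit $W$ with [14]

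$$\langle W\rangle=1,\qquad\langle W^2\rangle=\frac{\langle Y_1(Y_1-1)\rangle}{R(R-1)}.\tag{14}$$

On survival, the group travels arbitrarily far. From other starting positions, first gather the particles by a fixed history. Its accessibility and the subsequent survival are increasing events, so both occur with positive probability by the Harris inequality. The group is thus mobile for $q>q_m$.

## V. DIFFUSION COEFFICIENT

Place $N$ particles independently and uniformly on a ring of $L$ sites. A state $\omega$ consists of the positions and of the wall variables seen from the current history. A legal hop $s$ maps $\omega$ to $\omega^s$ by moving its particle and conjugating the walls by $s$. This involution preserves the probability measure and leaves the blocking of $s$ unchanged. The dynamics is therefore stationary and reversible.

Let $D=\lim_{t\to\infty}\mathrm{MSD}/2t$, where MSD is the mean square of the unwrapped displacement of particle 1. Our lower and upper bounds refer to the lower and upper limits of $D$ as $L\to\infty$ with $N/L\to\rho$.

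Let $d_s$ be the displacement of particle 1 in hop $s$. The variational formula for reversible Markov processes [15] reads

$$D=\inf_f\frac12\Big\langle\sum_{s\text{ unblocked}}A_s^2\Big\rangle,\qquad A_s=d_s+f(\omega^s)-f(\omega),\tag{15}$$

with the infimum over square-integrable $f$. It does not require ergodicity.

**Lower bound:** Take any family of blocks satisfying Eq. (13). For large $L$, the branching process on the ring has the same law as on the line. We use it to build a stationary current, adapting the construction of flows from random paths in percolation [16].

Fix a set $S$ of $m$ particles that includes particle 1. When these particles share a site, let $W_+(\omega)$ be the limit $W$ for this group, with all other particles held fixed. Define $W_-(\omega)$ in the same way from the reversed blocks. Set both to zero at other positions. For $B\in\mathcal B$, put

$$F_B(\omega)=R^{-1}\,W_-(\omega)\,\mathbf 1\{B\text{ accessible}\}\,W_+(\omega^B).$$

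Every concatenation of blocks is reduced. So $W_-(\omega)$ uses walls disjoint from those used by $W_+(\omega)$ and $W_+(\omega^B)$.

The branching recursion gives $\sum_BF_B=W_-W_+$, which has mean $L^{1-m}$. Changing variables to $\omega^B$ and using the recursion for $W_-$ gives

$$\Big\langle\sum_BF_B\,f(\omega^B)\Big\rangle=\langle W_-W_+f\rangle=\Big\langle\sum_BF_B\,f(\omega)\Big\rangle.$$

Fix a reduced word for each $B$, and send a current $F_B$ along it. Let $J_S(\omega,s)$ be the total current so assigned to hop $s$ out of state $\omega$. It is carried by unblocked hops only. Summing $A_s$ along the blocks, the terms in $f$ cancel, leaving

$$\Big\langle\sum_sJ_SA_s\Big\rangle=\Delta\,L^{1-m}.\tag{16}$$

The triangle inequality bounds the energy of this current independently of $L$:

$$E\equiv L^{m-1}\Big\langle\sum_sJ_S^2\Big\rangle\le\left(\frac{\ell|\mathcal B|}{R}\right)^2\langle W_-^2\rangle_0\langle W_+^2\rangle_0.$$

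Here $\langle\cdot\rangle_0$ averages over the walls with the group on one site.

The current $J_S$ vanishes unless all of $S$ lies within a fixed distance $h$ of particle 1. If $\nu$ other particles lie within that distance, then $(\sum_SJ_S)^2\le2^\nu\sum_SJ_S^2$. Since $J_S$ does not depend on positions outside $S$,

$$\langle2^\nu J_S^2\rangle\le2^{m-1}e^{(2h+1)N/L}\langle J_S^2\rangle.$$

Now sum Eq. (16) over the $\binom{N-1}{m-1}$ sets $S$ and apply the Cauchy–Schwarz inequality. By Eq. (15), as $L\to\infty$,

$$D\ge\frac{\Delta^2e^{-(2h+1)\rho}}{2^mE}\,\frac{\rho^{m-1}}{(m-1)!}.\tag{17}$$

Taking $m=m^*$ proves $D>0$ and the lower bound in Eq. (3).

**Upper bound:** Call a history with a unique last hop a *pyramid*. Let $T_n(\ell)$ count the pyramids of length $\ell$ on the line that involve exactly $n$ particles, including their starting positions, up to translation and relabeling. The bonds of a pyramid form an interval, so only polynomially many starting positions occur. Hence $T_n(\ell)q^\ell$ decays exponentially in $\ell$ when $q<q_n$.

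Fix such an $n$ and a cutoff $\Lambda\ge1$. Call a history *small* if it has at most $\Lambda$ hops and moves at most $n-1$ particles other than particle 1. Let $f(\omega)\le0$ be the minimum displacement of particle 1 over small accessible histories. A shortest minimizer $g$ is either empty or a pyramid ending with particle 1, because the causal past of that particle's final hop is also accessible.

Reversing a hop changes the sign of $A_s$. In Eq. (15) we may therefore drop the factor $1/2$ and keep only hops with $A_s>0$. There are two ways to rule out $A_s>0$:

(i) If $s$ does not move particle 1 and is independent of every hop of $g$, then $g$ is still accessible from $\omega^s$.

(ii) The history $sg$ is always accessible from $\omega^s$. If it is small, then $f(\omega^s)\le f(\omega)-d_s$.

So $A_s>0$ requires a nonempty $g$ sharing a particle or a bond with $s$. In addition, either $|g|=\Lambda$, or $g$ involves exactly $n$ particles and $s$ moves a new particle across a bond of $g$. In both cases, $A_s\le|g|+1$.

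The mean number of accessible pyramids with $j$ particles and length $\ell$ that end with particle 1 is at most $\rho^{j-1}T_j(\ell)q^\ell$. The mean number of legal hops by new particles across the bonds of such a pyramid is at most $2\rho\ell$. The case $|g|=\Lambda$ thus contributes at most

$$(2n+2\rho\Lambda)(\Lambda+1)^2\sum_{j\le n}\rho^{j-1}T_j(\Lambda)q^\Lambda.$$

This vanishes when we let $\Lambda\to\infty$ after $L\to\infty$. The other case gives

$$D\le2\rho^n\sum_\ell\ell(\ell+1)^2\,T_n(\ell)\,q^\ell\qquad(q<q_n).\tag{18}$$

Taking $n=m^*-1$ completes the proof of Eq. (3).

**Upper bound at small $q$:** Let $b_0$ be the bond of the last hop of a pyramid. List the hops by always choosing, among the first hops of what remains, one whose bond is nearest to $b_0$. Label the particles in order of appearance.

Let $r_i$ be the distance of the $i$th bond from $b_0$, with $r_0=0$. Give the $i$th hop the weight $z\zeta^{r_i-r_{i-1}}$, where $0<\zeta\le1/2$. Since $r_\ell=0$, the total weight is $z^\ell$. Once $j$ particles have appeared, the next hop is of one of four kinds:

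(i) An old particle hops at the same distance. There are at most $j$ choices, each of weight $z$.

(ii) An old particle hops at a larger distance. There are at most $2j$ choices, each of weight at most $z\zeta$.

(iii) The distance decreases. This hop was not available one step earlier, so it continues the motion of the previous particle. There is at most one choice, of weight $z/\zeta$.

(iv) A new particle hops, at a distance that is not smaller. There are at most four choices per distance, of total weight at most $4z/(1-\zeta)\le8z$.

Summing geometric series gives

$$\sum_\ell T_n(\ell)z^\ell\le\prod_{j=1}^n\frac{8}{z^{-1}-j-2j\zeta-\zeta^{-1}},$$

provided the denominators are positive. Choose $\zeta=\sqrt q$, $z=q/(1-q)$ and $n=\lfloor q^{-1}-3q^{-1/2}\rfloor-2$. The $j$th denominator is then at least $n+1-j$. Also $q<1/n\le q_n$, and $\ell(\ell+1)^2(1-q)^\ell=O(q^{-3})$ uniformly in $\ell$. Equation (18) yields, with an absolute constant $C$,

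$$D\le Cq^{-3}\,\frac{(8\rho)^n}{n!}.\tag{19}$$

**Lower bound at small $q$:** Take $m=\lceil1/q\rceil+2$ and the single-bond blocks of Eq. (7), with $\ell=2m^3+m$. Then $\Delta=h=1$. Since $q(m-1)\ge1+1/m$, we have $R\ge2$ for small $q$.

Consecutive hops in these blocks are always dependent. By (F2), two blocks therefore share exactly the walls of their common prefix. At most $(m-1)^{\ell-c}$ blocks agree with a given block on $c\ge1$ specified consecutive letters. Equations (7) and (14) then give

$$\langle W_\pm^2\rangle_0\le2\Gamma\sum_{c=1}^\ell[q(m-1)]^{-c}\le2\Gamma\ell.$$

Split $J_S$ into $\ell$ parts according to the position $i$ of the hop in its block. Consider two blocks passing through the same state and hop at position $i$. Seen from that state, they share exactly the walls in the maximal interval around $i$ on which their letters agree. If this interval has length $c$, both are accessible with probability $q^{2\ell-c}$.

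The walls of the two blocks, the walls used by their factors $W_+$, and those used by their factors $W_-$ form three disjoint sets. There are at most $\ell^2$ possible intervals. Applying the Cauchy–Schwarz inequality to each pair of factors $W_\pm$, each of the $\ell$ parts has energy at most $(2\Gamma\ell)^2\,\Gamma\ell^2$. Hence $E\le4\Gamma^3\ell^6$, and Eq. (17) becomes

$$D\ge\frac{e^{-3\rho}\rho^{m-1}}{C^m\,(m-1)!}\tag{20}$$

with an absolute constant $C$. Stirling's formula applied to Eqs. (19) and (20) proves Eq. (4).

## VI. DISCUSSIONS

**Emergent facilitation:** The histories of $m$ particles on one bond form a tree with branching number $m-1$. By Eq. (2), all other motions together add only $O(m^{-2})$ to this growth rate. Large groups thus become mobile essentially by taking turns across one bond. For small $q$, it follows that $m^*=\lceil1/q\rceil+1$ unless the fractional part of $1/q$ lies in $(0,15q^2)$.

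**Relation to earlier results:** Our results confirm, for the FRW, the sequence of transitions proposed in Refs. [4,5], without assuming that the configuration space is a tree. They also show that the Arrhenius behavior seen in Ref. [4] cannot persist as $q\to0$. The slowly varying logarithm in Eq. (4) comes from the factorial cost of finding about $1/q$ particles at one bond.

**Open questions:** We have not decided mobility exactly at $q=q_m$. There, Eqs. (17) and (18) only place $D$ between orders $\rho^m$ and $\rho^{m-1}$. The prefactor in Eq. (3), the $O(1/q)$ term in Eq. (4), and higher dimensions also remain open.

In conclusion, the one-dimensional FRW has infinitely many distinct and sharp mobility transitions. They determine the exponent of the low-density diffusion law, and their accumulation at $q=0$ produces a super-Arrhenius slowdown with no arrest at any positive $q$ and $\rho$.

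## APPENDIX A: GROUPS OF THREE AND FOUR PARTICLES

Let $X(x)\in\{0,1,2\}$ be the number of bonds whose two ends hold all the particles. We verify Eq. (12) for

$$f=1+1.64X+0.4Z.$$

Put $a=z/(1-z)$, $\tau=z+z^2$ and $k_n(u)=\sum_{\nu=2}^n\binom n\nu(\nu-1)u^\nu$.

A bond with $n$ particles at its ends contributes $k_n(a)$ to $K1$. If it holds all the particles, the moves that keep them on it contribute $k_m(z)$ to $KX$. In every other contribution to $KX$, and in every contribution to $KZ$, the movers are exactly the particles of an outermost occupied site. This gives four cases. In (b) and (c), the sums run over the two occupancies $n$.

(a) One occupied site:

$$K1=2k_m(a),\quad KX=2k_m(z)+\frac{2(m-1)\tau^m}{1-z^m},\quad KZ=\frac{2(m-1)z^m}{1-z^m}.$$

(b) Two adjacent occupied sites:

$$K1=k_m(a)+\sum k_n(a),\quad KX=k_m(z)+\sum(n-1)\tau^n,\quad KZ=\sum(n-1)z^n.$$

(c) Two nonadjacent occupied sites:

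$$K1=2\sum k_n(a),\quad KX\le\sum(n-1)\tau^n(1+z^n),\quad KZ\le\sum(n-1)z^{2n}.$$

(d) Three or more occupied sites: here $KZ=0$. For $m=3$, we have $K1\le2k_2(a)$ and $KX=0$. For $m=4$, occupancies $(1,2,1)$ on consecutive sites give $K1=2k_3(a)$ and $KX=0$. All other arrangements give $K1\le k_3(a)+2k_2(a)$ and $KX\le\tau^2$.

Substitution gives the following upper bounds on $Kf$.

| Case | $f$ | $m=3,\ z=0.35$ | $m=4,\ z=0.25$ |
|---|---|---|---|
| (a) | 4.68 | 4.646 | 3.783 |
| (b) | 2.64 | 2.631 | 2.432 |
| (c) | 1 | 0.997 | 0.917 |
| (d) | 1 | 0.580 | 0.815 |

Every bound is below $f$. Hence $q_3>0.35$ and $q_4>1/4$.

## APPENDIX B: LARGER GROUPS

**A product test function:** Choose positive numbers $u_r,v_r$ for $0\le r\le m-1$, and write

$$e_r=v_r-(m-r),\qquad P_r=v_r/u_r,\qquad \kappa_r=P_r-1,\qquad r'=m-1-r.$$

We show that $q_m\ge1/\lambda$, for $\lambda>1$, under three conditions.

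(B1) $u_0=1$, and $u_r+u_{m-r}=1$ for $r\ge1$.

(B2) All $e_r>0$, and $(r+e_l)(l+e_r)\ge m-l-r$ whenever $l+r<m$.

(B3) $\kappa_r\ge\kappa_{r'}$ and $\kappa_r\kappa_{r'}\le\lambda^2$ whenever $r\le r'$.

Note that $\kappa_r>0$, since $v_r>1\ge u_r$. For $z\le z_0<1/\lambda$, define

$$\hat\kappa_r=\frac1z\sqrt{\frac{\kappa_r}{\kappa_{r'}}},\qquad p_r=\frac1{1+\hat\kappa_r},\qquad y_r=z+(z^{-1}-z)p_r.$$

Then $y_ry_{r'}=1$, and $y_r\le1$ for $r\le r'$. Since $\hat\kappa_r\ge\kappa_r/(z_0\lambda)$, there is a $\delta\in(0,1)$ independent of $z$ with $v_rp_r\le(1-\delta)u_r$.

The function $w(r)=y_0\cdots y_{r-1}$ satisfies $w(r)=w(m-r)\le1$ and $w(0)=w(m)=1$. Take $\psi(x)=\prod_bw(r_b)$, where $r_b$ is the number of particles to the right of bond $b$.

A hop in either direction multiplies $\psi$ by $y_r$, where $r$ is the number of particles strictly ahead of the hopping particle. These ratios multiply for independent hops. Each such hop therefore contributes a factor $-p_r$ in Eq. (8). Inclusion–exclusion over particles chosen on both adjacent bonds gives a tridiagonal determinant:

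$$\frac{M\psi}{\psi}=\det\Big(1-\sum_iH_i\Big),\qquad H_i=\begin{pmatrix}np_l&\sqrt{np_lp_r}\\ \sqrt{np_lp_r}&np_r\end{pmatrix}.$$

Here $H_i$ acts on the two bonds of the occupied site $i$. That site has $l$ particles to its left, $r$ to its right, and occupancy $n=m-l-r$.

Condition (B2) says that $(v_l-n)(v_r-n)\ge n$, with both factors positive. Thus $H_i\le\mathrm{diag}(v_lp_l,v_rp_r)$ as a quadratic form. By (B1), $\sum_iH_i\le1-\delta$. At most $2m$ bonds are involved, so $M\psi\ge\delta^{2m}\psi$. This is Eq. (10), and letting $z_0\to1/\lambda$ gives $q_m\ge1/\lambda$.

In checking (B3), we will use $\kappa_r\kappa_{r'}\le(\sqrt{P_rP_{r'}}-1)^2$.

**All $m\ge5$:** Take $\lambda=m$, $u_0=1$ and $e_0=2m-3$. For $r\ge1$, take

$$u_r=\frac{m-r+2}{m+4},\qquad e_r=\max\left\{\frac{m-r}{2m-3+r},\ \frac{m-2r}{2r+2}\right\}.$$

Condition (B1) is immediate. Condition (B2) holds for $l=r=0$, and follows from the first entry of the maximum if exactly one index is zero.

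For $l,r\ge1$, put $k=(m+2)/2$, $Q=(l+1)(r+1)$ and $\Sigma=l+r+2$. The second entry of the maximum gives

$$Q\,[(r+e_l)(l+e_r)-(m-l-r)]\ge(k-\Sigma)^2+Q(Q-\Sigma+4)-\Sigma^2.$$

This is nonnegative because $Q\ge2\Sigma-4\ge\Sigma$.

For (B3), first note that $\kappa_0=3m-4$ and $\kappa_{m-1}=m^2/(3m-4)$. For $1\le r\le r'$, put $\alpha=m-r$, $\beta=r+1$, $d=\alpha-\beta$ and $\eta=1/(m+4)$. Write $\epsilon=e_r/\alpha$ and $\epsilon'=e_{r'}/\beta$. Then

$$P_r=\frac{\alpha(1+\epsilon)}{\eta(\alpha+2)},\qquad P_{r'}=\frac{\beta(1+\epsilon')}{\eta(\beta+2)}.$$

The definition of $e_r$ gives

$$\epsilon'\le\min\{\epsilon,\eta\},\qquad \epsilon\le\max\Big\{\eta,\frac{d+1}{2\alpha\beta}\Big\}.$$

Here $1/(2m-3+r)$ exceeds $\eta$ only for $m=5$ and $r=1$, where the second entry is the larger one. In particular, $P_r\ge P_{r'}$.

It remains to show that $P_rP_{r'}\le(m+1)^2$. Since $4\alpha\beta=(m+1)^2-d^2$, this is equivalent to

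$$(1+\epsilon)(1+\epsilon')\le(1+\eta)^2+\frac{2(m+3)\eta^2d^2}{\alpha\beta}.$$

As $\epsilon'\le\eta$ and $m\ge5$, it suffices that $\epsilon/\eta-1\le8d^2/(5\alpha\beta)$. This is clear if $\epsilon\le\eta$. Otherwise it follows from

$$\tfrac{27}{5}d^2-2(m+4)d+m^2-7\ge0,$$

whose discriminant in $d$ is negative for $m\ge5$. Hence $q_m\ge1/m$.

**Large $m$:** Put $\epsilon=14/m^3$ and $j=\lfloor m/10\rfloor$. Take

$$v_0=\frac{m^3}{13},\qquad v_r=2m\quad(1\le r<j),\qquad v_r=(1+\epsilon)(m-r)\quad(r\ge j).$$

Let $\theta_r=(m/3)\min\{1,2^{j-r}\}$ for $r\le m/5$, and $\theta_r=0$ for larger $r$. Take $u_1=12/m$ and $u_r=(m-r-\theta_r)/m$ for $2\le r\le m/2$. Condition (B1) fixes the remaining $u_r$.

Condition (B2) holds for large $m$. If an index is zero, use $e_0\epsilon\ge1$ and $e_r\ge\epsilon(m-r)$. If both are positive and one of them, say $l$, is below $j$, use $e_l\ge m$. Otherwise, $lr\ge m$.

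For (B3), the ordering $P_r\ge P_{r'}$ is clear for $r=0,1$. For $2\le r\le r'$, it follows from $P_r\ge(1+\epsilon)m\ge P_{r'}$. The products fall into three ranges.

(i) As $m\to\infty$, $\kappa_0\kappa_{m-1}\sim\frac{12}{13}m^2$ and $\kappa_1\kappa_{m-2}\sim\frac56m^2$.

(ii) For $2\le r<j$,

$$\frac{P_rP_{r'}}{m^2}=\frac{2m(1+\epsilon)(r+1)}{(2m/3-r)(m/3+r+1)}\le\frac{180}{221}(1+\epsilon).$$

(iii) For $j\le r\le r'$,

$$\frac{P_rP_{r'}}{(1+\epsilon)^2m^2}=\frac{(m-r)(r+1)}{(m-r-\theta_r)(r+1+\theta_{r+1})}.$$

When $r+1\le m/5$, the denominator in (iii) exceeds the numerator by $\theta_r[(m-r)/2-(r+1)-\theta_r/2]>0$. At the single step where $\theta$ drops to zero, the ratio exceeds 1 by an amount exponentially small in $m$. After that step it equals 1.

Condition (B3) therefore holds with $\lambda=m-1+15/m^2$ for all large $m$. This proves the upper bound in Eq. (2).
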